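\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\bv{\boldsymbol{v}}
\def\bm{\boldsymbol{m}}
\def\bz{\boldsymbol{\zeta}}
\def\ba{\boldsymbol{a}}
\def\bd{\boldsymbol{d}}
\def\be{\boldsymbol{e}}
\def\bg{\boldsymbol{g}}
\def\bh{\boldsymbol{h}}
\def\bk{\boldsymbol{k}}
\def\bu{\boldsymbol{u}}
\def\bw{\boldsymbol{w}}
\def\tw{\tilde{\boldsymbol{w}}}
\def\thh{\tilde{\boldsymbol{h}}}
\def\bA{\mathbf{A}}
\def\bD{\mathbf{D}}
\def\bF{\mathbf{F}}
\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\hb{\hat b}

\begin{document}

\title[Turbulent spots in Kolmogorov's model]{Turbulent spots in Kolmogorov's two-equation model: global existence and confinement of vorticity}
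\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{two-equation model of turbulence, suitable weak solution, degenerate viscosity, free boundary, finite speed of propagation, impulse density}
\subjclass[2020]{35Q35, 35K65, 76F60}

\begin{abstract}
When Kolmogorov presented his two-equation model in 1942, Landau pointed out that correct equations of turbulent motion must keep the rotational part of the flow in a limited region. The available global existence theorems cannot test this, because they need the turbulent energy to be positive almost everywhere. Where that energy vanishes, the model reduces to the Euler equations.

We construct global suitable weak solutions in $\R^3$ for large data whose turbulent energy may vanish on an arbitrary set. If the initial turbulent energy has compact support, then on each finite time interval the turbulent energy and the vorticity stay in a bounded set, and the flow outside it is potential. All positive model constants are admitted. We assume that the initial velocity is dominated, up to a gradient, by the turbulent fluctuations, and that the initial frequency is constant in the laminar region and varies by at most a factor of two overall. The proof rests on a new a priori estimate for the impulse density, weighted by a negative power of the turbulent energy.
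\end{abstract}

\maketitle

\section{Introduction}

We prove that the system proposed by Kolmogorov \cite{Ko} has long-time, large-data solutions describing a bounded turbulent region surrounded by an inviscid potential flow.

This section states the problem, explains the new estimate, lists the assumptions and results, and compares them with earlier work. Section~\ref{scheme} introduces the approximation and states five lemmas. They are proved in Section~\ref{aux}, and the theorems are deduced from them in Section~\ref{main}.

\subsection{Formulation of the problem}
Set $Q:=(0,\infty)\times\R^3$ and $Q_T:=(0,T)\times\R^3$. The unknowns are the mean velocity $\bv$, the pressure $p$, the frequency $\omega>0$ and the turbulent energy $b\ge0$. Let $\bD(\bv)$ be the symmetric part of $\nabla\bv$, let $\nu_0,\kappa_1,\dots,\kappa_4$ be arbitrary positive constants, and put
\[
\mu:=\frac b\omega,\qquad \bS:=2\nu_0\mu\bD(\bv),\qquad c_0:=\frac{2\nu_0}{\kappa_4}.
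\]
Kolmogorov's equations are
\begin{align}
\partial_t\bv+\diver(\bv\otimes\bv-\bS)+\nabla p&=0,\qquad\diver\bv=0,\label{V}\\
\partial_t\omega+\diver(\omega\bv-\kappa_1\mu\nabla\omega)&=-\kappa_2\omega^2,\label{O}\\
\partial_tb+\diver(b\bv-\kappa_3\mu\nabla b)&=\kappa_4\mu|\bD(\bv)|^2-b\omega,\label{B}
\end{align}
with initial values $\bv_0,\omega_0,b_0$. We call $\{b>0\}$ the \emph{turbulent region} and $\{b=0\}$ the \emph{laminar region}.

Following Bul\'{\i}\v{c}ek and M\'alek \cite{BM}, we replace \eqref{B} by an equality and an inequality. The equality is the balance of the total energy $E:=\frac12|\bv|^2+c_0b$,
\begin{equation}\label{E}
\partial_tE+\diver\big((E+p)\bv-\bS\bv-c_0\kappa_3\mu\nabla b\big)=-c_0b\omega .
\end{equation}
The inequality is used in the renormalized form
\begin{equation}\label{ent}
\begin{split}
\partial_t\beta(b)&+\diver\big(\beta(b)\bv-\kappa_3\beta'(b)\mu\nabla b\big)\\
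&\ge-\kappa_3\beta''(b)\mu|\nabla b|^2+\beta'(b)\big(\kappa_4\mu|\bD(\bv)|^2-b\omega\big).
\end{split}
\end{equation}
It is required for all concave nondecreasing $\beta\in C^2([0,\infty))$ with $\beta(0)=0$. For smooth solutions of \eqref{V}, the pair \eqref{E}--\eqref{ent} is equivalent to \eqref{B}. In general, \eqref{E} and \eqref{ent} with $\beta(b)=b$ give the local energy inequality for $\bv$, so the solutions are suitable in the usual sense.

\subsection{Difficulties and the reformulation by means of the impulse density}
In \cite{BM}, compactness of the velocity comes from dividing \eqref{B} by $b$. This bounds $\nabla\bv$ in $L^2$ provided that $\ln b_0$ is integrable, and it gives nothing if $b_0$ vanishes on a set of positive measure. Nor should such a bound be expected then: the scalar shear flow model has travelling fronts at which the velocity behaves like the square root of the distance \cite{Mi}. If one adds a small background value to $b_0$, a small vorticity is created everywhere. One must then show that vortex stretching in the almost inviscid region does not amplify it to order one.

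We measure the rotational part of the flow by an \emph{impulse density}, that is, a field $\bm=\bv+\nabla\Phi$. We choose $\Phi$ so that $\bm$ avoids the laminar region, and study
\begin{equation}\label{I}
\inf_\Phi\int\frac{|\bv+\nabla\Phi|^{10}}{b^4}\,dx .
\end{equation}
This functional has the dimension of energy. Three facts make it controllable.

First, its derivative with respect to $\bv$ is solenoidal, so the pressure drops out. Second, the stretching of $\bm$ is linear in $\bD(\bv)$, whereas the weight $b^{-4}$ decreases at a rate quadratic in $\bD(\bv)$. Third, the terms without a sign produced by the diffusion of $b$ can be completed to a positive definite quadratic form by the kinematic identity
\[
\Delta\bm-\nabla\diver\bm=2\diver\bD(\bv).
\]
The viscous stress is treated only as a force of known size. For this reason no relation between the model constants is needed.

\subsection{Notation}
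We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for Lebesgue and Sobolev norms, $\PP$ for the Leray projection, and $(\nabla\bw)_{ij}=\partial_jw_i$. A quotient $|\bm|^q/b^s$ equals $0$ if $\bm=0$, and $+\infty$ if $\bm\neq0$ and $b=0$.

A relation $\partial_tf+\diver\boldsymbol{F}\ge g$ holds \emph{with the initial value} $f_0$ if
\[
-\int_Q(f\partial_t\varphi+\boldsymbol{F}\cdot\nabla\varphi)-\int_{\R^3}f_0\varphi(0)\ge\int_Qg\varphi
\]
for all nonnegative $\varphi\in C_c^1([0,\infty)\times\R^3)$. Equalities are understood in the same way.

Derivatives are needed only in the turbulent region. Let $\mathcal C$ be the set of smooth $\chi\ge0$ on $[0,\infty)$ with $\chi(0)=0$ and $\chi'\in C_c^\infty(0,\infty)$. Suppose that $\nabla\chi(b)\in L^2(Q_T)$ for all $\chi\in\mathcal C$. Then $\nabla b$, $\nabla\omega$ and $\bD(\bv)$ denote measurable functions that vanish on $\{b=0\}$ and satisfy, as distributions and for all $\chi\in\mathcal C$,
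\begin{equation}\label{der}
\begin{gathered}
\nabla\chi(b)=\chi'(b)\nabla b,\qquad\nabla(\chi(b)\omega)=\chi(b)\nabla\omega+\omega\nabla\chi(b),\\
\bD(\chi(b)\bv)=\chi(b)\bD(\bv)+\sym(\bv\otimes\nabla\chi(b)).
\end{gathered}
\end{equation}
These relations determine them uniquely. They are a version of the weak weighted gradients of \cite{Mi}.

\subsection{Assumptions on the data}
We assume that
\begin{gather}
b_0\in L^1(\R^3),\qquad b_0\ge0,\label{A1}\\
\bv_0=\PP\bm_0\quad\text{for some }\bm_0\text{ with }\int_{\R^3}\frac{|\bm_0|^{10}}{b_0^4}\,dx<\infty,\label{A2}
\end{gather}
and that there are positive constants $\omega_{\min},\omega_{\max},\omega_\infty$ with
\begin{gather}
\omega_{\min}\le\omega_0\le\omega_{\max}\le2\omega_{\min},\label{A3}\\
\omega_0-\omega_\infty\in L^2(\R^3),\qquad\omega_0=\omega_\infty\ \text{ a.e. in }\{b_0=0\}.\label{A4}
\end{gather}
We denote by $\omega_-(t)$, $\omega_+(t)$ and $\bar\omega(t)$ the solutions of $y'=-\kappa_2y^2$ starting from $\omega_{\min}$, $\omega_{\max}$ and $\omega_\infty$. Note that $\omega_+\le2\omega_-$ for all $t\ge0$.

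By H\"older's inequality, $\bm_0$ and $\bv_0$ belong to $L^2(\R^3)$. Condition \eqref{A2} involves no smallness. For example, let $\bv_0\in L^2\cap L^\infty$ be solenoidal, and let $\curl\bv_0$ have compact support in an open ball on which $b_0\ge c>0$. Then $\bv_0=\nabla\psi$ outside a slightly smaller ball, and \eqref{A2} holds with $\bm_0=\bv_0-\nabla(\eta\psi)$ for a suitable cut-off $\eta$.

\subsection{Main results}

\begin{Theorem}[Existence]\label{T1}
Assume \eqref{A1}--\eqref{A4}. There are functions $(\bv,p,\omega,b)$ and $\bm$ on $Q$ such that, for every $T>0$,
\begin{gather*}
\bv\in C_{\rm weak}([0,T];L^2(\R^3))\cap L^5(Q_T),\qquad p\in L^{5/3}(Q_T)+L^{10/7}(Q_T),\\
0\le b\in L^\infty(0,T;L^1(\R^3))\cap L^q(Q_T)\quad\text{for all }q\in[1,\tfrac83),\\
\omega_-\le\omega\le\omega_+,\qquad\omega=\bar\omega\ \text{ a.e. in }\{b=0\}.
\end{gather*}
The derivatives \eqref{der} exist, with $b\nabla b\in L^1(Q_T)$ and $\sqrt b\,\nabla\omega,\ \sqrt b\,\bD(\bv)\in L^2(Q_T)$. The relations \eqref{V}, \eqref{O}, \eqref{E} and \eqref{ent} hold with the initial values given by $\bv_0,\omega_0,b_0$. Moreover, $\bv=\PP\bm$ and
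\begin{equation}\label{imp}
\esssup_{t\in(0,T)}\int_{\R^3}\frac{|\bm|^{10}}{b^4}\,dx+\int_{Q_T}\frac{|\bm|^{50/3}}{b^{17/3}}\,dx\,dt<\infty .
\end{equation}
In particular, $\curl\bv$ is supported in the support of $b$.
\end{Theorem}

\begin{Theorem}[Confinement and spreading]\label{T2}
Consider any solution with the properties stated in Theorem~\ref{T1}.
\begin{itemize}
\item[(i)] Let $b_0=0$ a.e. in an open set $U$, and let $K\subset U$ be compact. Then there is $\tau>0$ such that $b=0$ and $\bm=0$ a.e. in $(0,\tau)\times K$.
\item[(ii)] Let $b_0$ have compact support. Then for every $T>0$ there are $R,C<\infty$ such that
\[
b=0,\qquad\curl\bv=0,\qquad|\bv|\le C|x|^{-3}\qquad\text{in }(0,T)\times\{|x|>R\}.
\]
\item[(iii)] Let $b_0\not\equiv0$ have compact support and let $\kappa_2>\frac12$. Then the volume $V(t):=\esssup_{s<t}|\{b(s,\cdot)>0\}|$ satisfies
\[
\limsup_{t\to\infty}\ t^{-\frac35(2-1/\kappa_2)}\,V(t)>0 .
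\]
\end{itemize}
\end{Theorem}

Thus the spot is bounded at every time, and for Kolmogorov's value $\kappa_2=\frac7{11}$ it does invade the laminar fluid.

\subsection{History and motivation}
The report \cite{Ko} of Kolmogorov's lecture, translated in \cite{Sp}, ends with a comment by Landau. He stressed that the vorticity of a turbulent flow occupies a limited region, and that qualitatively correct equations have to reproduce this. Theorem~\ref{T2}(ii) shows that, for the data considered here, Kolmogorov's equations do.

Global weak solutions were constructed by Bul\'{\i}\v{c}ek and M\'alek \cite{BM} in bounded domains when $\ln b_0\in L^1$, and by Mielke and Naumann \cite{MN} on the torus when $\inf b_0>0$. Mielke and Naumann single out a solution theory with $b$ vanishing on parts of the domain as the most challenging remaining question; see the end of the introduction of \cite{MN}.

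Strong solutions with $\inf b_0>0$ were studied by Kosewski and Kubica \cite{KK}. For $b_0\ge0$, Cuvillier, Fanelli and Salguero \cite{CFS} proved local well-posedness when $\bv_0,\omega_0,\sqrt{b_0}\in H^s$, $s>1+d/2$. Fanelli and Granero-Belinch\'on \cite{FG} showed that smooth solutions of a one-dimensional version can blow up when $b_0$ vanishes.

The closest work is that of Mielke \cite{Mi}. He studies a scalar model of shear flows, which has no pressure, convection or frequency equation. For coefficients linear in $b$ he obtains very weak solutions with a laminar region when the viscosity and the diffusivity coincide. We know of no earlier large-data global existence or confinement theorem for \eqref{V}--\eqref{B} with a laminar region.

\subsection{Highlights}
The main novelty is the estimate \eqref{imp}. It replaces the missing bound on $\nabla\bv$ in the compactness argument. It also rules out small, fast vortices with little turbulent energy, which the energy balance alone would allow to escape from the spot.

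Several ingredients have earlier sources. The impulse density is due to Kuz'min \cite{Ku} and Oseledets \cite{Os}. Tarfulea \cite{Ta} used viscous heating against vortex stretching, through a temperature-weighted enstrophy, in a different model. Mielke \cite{Mi} propagated a pointwise bound of the velocity by the turbulent energy in his scalar model with equal coefficients. Lemma~\ref{lev} is an estimate of Boccardo--Gallou\"et type \cite{BG}. The confinement proof is a local energy method in the spirit of \cite{ADS}, combined with the harmonic pressure of Wolf \cite{Wo}.

The results have limitations. The restriction $\omega_{\max}\le2\omega_{\min}$ is used once, to apply Lemma~\ref{alg}; we have not been able to remove it. Assumption \eqref{A4} provides compactness of $\omega$ in the laminar region. As in \cite{BM}, we do not prove uniqueness or smoothness, and \eqref{B} is obtained only in the form \eqref{E}--\eqref{ent}.

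\section{Scheme of the proofs}\label{scheme}

Unless stated otherwise, constants may depend on $T$, the model constants and the data, but not on the approximation parameters. We omit $dx$ and $dt$ in integrals.

\subsection{Auxiliary results}
Suppose that $\partial_tf_j=\diver\boldsymbol{F}_j+h_j$, with $\boldsymbol{F}_j$ and $h_j$ bounded in $L^1_{\rm loc}([0,T]\times\R^3)$. We use two standard facts.
\begin{itemize}
\item[(C1)] If $f_j$ and $\nabla f_j$ are bounded in $L^2_{\rm loc}$, then $f_j$ is precompact in $L^2_{\rm loc}$; see \cite{Si}.
\item[(C2)] If $f_j\rightharpoonup f$ and $g_j\rightharpoonup g$ in $L^q_{\rm loc}$ for some $q>2$, and $\nabla g_j$ is bounded in $L^1_{\rm loc}$, then $f_jg_j\rightharpoonup fg$ in $L^1_{\rm loc}$; see \cite[Lemma~5.1]{Li}.
\end{itemize}
Let $\Omega_L$ be the torus obtained from the cube $(-L,L)^3$, $L\ge1$. By scaling, the $L^q$ norms of the Riesz transforms on $\Omega_L$, $1<q<\infty$, do not depend on $L$.

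\begin{Lem}\label{lev}
Let $\mathcal O$ be a ball of radius $r$ or the torus $\Omega_r$. Let $\tau\le T$ and $Y\le r^5$. Suppose that $b\ge0$ and $\nabla\chi(b)\in L^2$ on $(0,\tau)\times\mathcal O$ for all $\chi\in\mathcal C$, and that
\[
\esssup_t\int_{\mathcal O}b\le Y,\qquad\iint_{\{k<b\le2k\}}|\nabla b|^2\le Y\quad\text{for all }k>0 .
\]
Then, for $1<q<\frac83$ and $k>0$, with $C=C(T,q)$,
\begin{gather}
\iint b^q\le CY^{\frac{3+2q}5},\qquad\iint b|\nabla b|\le CY^{\frac65},\label{lev1}\\
\iint_{\{k<b\le2k\}}b|\nabla b|\le C\min\big\{Yk^{\frac12},\,Y^{\frac43}k^{-\frac13}\big\}.\label{lev2}
\end{gather}
\end{Lem}

The hypothesis on $\nabla b$ will come from the functions $\beta_k(b):=kb/(k+b)$. They satisfy
\begin{equation}\label{betak}
0\le\beta_k(b)\le b,\qquad0\le\beta_k'\le1,\qquad-b\beta_k''(b)\ge\tfrac2{27}\ \text{ for }k\le b\le2k .
\end{equation}

\subsection{$(L,N,n)$-approximation}
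Put $\delta:=L^{-4}$. Restrict $\bm_0$, $\omega_0$ and $b_0+\delta$ to $(-L,L)^3$, extend them periodically and mollify them at scale $\delta$. Call the results $\bm^\delta,\omega^\delta,b^\delta$. The function $|\bm|^q/b^s$ is convex and lower semicontinuous when $q\ge s+1$ and $s>0$. Hence Jensen's inequality gives
\begin{equation}\label{jensen}
\int_{\Omega_L}\frac{|\bm^\delta|^{10}}{(b^\delta)^4}\le\int_{\R^3}\frac{|\bm_0|^{10}}{b_0^4}.
\end{equation}

For $N\ge1$, let $T_N$ be smooth, concave and nondecreasing, with $T_N(s)=s$ for $s\le N$ and $T_N$ constant on $[N+1,\infty)$. Let $J_n$ be the orthogonal projection onto trigonometric polynomials of degree at most $n$. In the approximate problem we keep $\mu=b/\omega$ and write
\[
\hb:=T_N(b),\qquad\bS:=2\nu_0\frac{\hb}\omega\bD(\bv),\qquad\gamma(t):=\big(1+\delta^2\|\bv(t)\|_{1,2}^2\big)^{-1/2}.
\]
On $(0,\infty)\times\Omega_L$ we solve
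\begin{align}
\partial_t\bv&=\PP J_n\diver(\bS-\gamma\bv\otimes\bv),\label{Va}\\
\partial_t\omega+\gamma\bv\cdot\nabla\omega&=\kappa_1\diver(\mu\nabla\omega)-\kappa_2\omega^2,\label{Oa}\\
\partial_tb+\gamma\bv\cdot\nabla b&=\kappa_3\diver(\mu\nabla b)+\kappa_4\frac{\hb}\omega|\bD(\bv)|^2-b\omega,\label{Ba}
\end{align}
with initial values $\PP J_n\bm^\delta$, $\omega^\delta$, $b^\delta$. Equation \eqref{Va} can be written as
\begin{equation}\label{Vb}
\partial_t\bv+\gamma\diver(\bv\otimes\bv)+\nabla p=\diver(\bS+\bR),
\end{equation}
where
\[
\bR:=(J_n-I)(\bS-\gamma\bv\otimes\bv),\qquad p:=\Delta^{-1}\diver\diver(\bS+\bR-\gamma\bv\otimes\bv).
\]
The convection is weakened by a factor that depends only on time. Unlike a pointwise truncation, this preserves the transport structure of the impulse density.

\begin{Lem}\label{app}
Problem \eqref{Va}--\eqref{Ba} has a global smooth solution. It satisfies $\omega_-\le\omega\le\omega_+$, $b\ge\delta e^{-\omega_{\max}t}$ and, on $(0,T)\times\Omega_L$,
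\begin{equation}\label{basic}
\begin{split}
\sup_t\big(\|\bv\|_2^2+\|b\|_1\big)&+\iint\big(\hb|\bD(\bv)|^2+b|\nabla\omega|^2\big)\\
&+\sup_{k>0}\iint_{\{k<b\le2k\}}|\nabla b|^2\le C .
\end{split}
\end{equation}
With $\alpha:=2\kappa_1\kappa_3/(\kappa_1+\kappa_3)^2$, and uniformly in $\eta>0$,
\begin{equation}\label{free}
\sup_{t\le T}\int_{\Omega_L}\frac{(\omega-\bar\omega)^2}{(1+b/\eta)^\alpha}\le C\int_{\R^3}\frac{(\omega_0-\omega_\infty)^2}{(1+b_0/\eta)^\alpha}.
\end{equation}
For fixed $L$, $N$ and $T$, we have $\bR\to0$ in $L^2((0,T)\times\Omega_L)$ as $n\to\infty$.
\end{Lem}

\subsection{$L$-approximation and the impulse estimate}
Given $L$, we choose first $N$ and then $n$ so that
\begin{equation}\label{par}
\begin{gathered}
N\ge\max\{100,\ \delta^{-5},\ \|b^\delta\|_\infty\},\\
\int_0^L\|\bR\|_2^2\le\delta^3,\qquad\|J_n\bm^\delta-\bm^\delta\|_\infty\le\delta .
\end{gathered}
\end{equation}
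We call the resulting solution the $L$-approximation.

The algebraic core of the paper is the next lemma. For a $3\times3$ matrix $\bA$ and vectors $\ba,\be$, put $\bd:=\bA^T\be$ and
\begin{align*}
\mathcal N_s&:=|\bA|^2+(s-2)|\bd|^2+\big(\tfrac{13}9+(s-2)|\be|^2\big)\,\ba\cdot\bd\\
&\qquad-(s-2)(\be\cdot\ba)(\be\cdot\bd)+\tfrac49\big(|\be|^2|\ba|^2-(\be\cdot\ba)^2\big),\\
\mathcal W_s&:=\tfrac19\big(\tfrac5{9s}|\ba|^2-\ba\cdot\bd\big).
\end{align*}

\begin{Lem}\label{alg}
There are absolute constants $c,C>0$ such that
\[
\mathcal N_s+z\mathcal W_s\ge c\big(|\bA|^2+|\ba|^2\big)-C(1-|\be|^2)|\ba|^2
\]
whenever $s\in\{\frac{10}9,2\}$, $5.5\le z\le11.11$, $|\be|\le1$ and $\operatorname{tr}\bA=0$.
\end{Lem}

\begin{Lem}\label{key}
The velocity of the $L$-approximation can be written as $\bv=\PP(\bm_1+\bm_2)$, with smooth fields $\bm_1,\bm_2$ such that, for $T\le L$,
\[
\sup_{t\le T}\int_{\Omega_L}\frac{|\bm_1|^{10}}{b^4}+\int_0^T\!\!\int_{\Omega_L}\frac{|\bm_1|^{50/3}}{b^{17/3}}\le C,\qquad\int_0^T\!\!\int_{\Omega_L}|\bm_2|^{10/3}\le C\delta .
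\]
\end{Lem}

\subsection{Decay along tubes}
Fix $T$, a solution as in Theorem~\ref{T1}, and an open set $U$ on which $b_0=0$. By \eqref{A2}, $\bv_0$ is divergence-free and curl-free in $U$.

A \emph{tube} of radius $r\le1$, length $\tau\le T$ and slope $\Lambda\ge0$ is a pair $(\xi,\bh)$ with the following properties. The curve $\xi:[0,\tau]\to\R^3$ is Lipschitz, and $B_r(\xi(0))\subset U$. The field $\bh$ is measurable, and for a.a.\ $t$ the function $\bh(t,\cdot)$ is the gradient of a harmonic function in $B_r(\xi(t))$, with
\[
|\nabla\bh|\le\Lambda,\qquad|\bh-\xi'(t)|\le\Lambda r .
\]
The \emph{excess} of the tube is
\[
X:=\esssup_{t<\tau}\int_{B_r(\xi(t))}\big(|\bv-\bh|^2+b\big)+\int_0^\tau\!\!\int_{B_r(\xi(t))}b\,\big(|\bD(\bv)|^2+|\nabla b|+|\bv-\bh|\big).
\]

\begin{Lem}\label{tube}
There are an absolute exponent $M\ge6$ and constants $\theta_0,\varepsilon_0,C>0$, depending on $T$ and on the solution, with the following property. Suppose that a tube satisfies
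\[
(\Lambda+\Lambda^2)\tau\le\theta_0,\qquad X\le\varepsilon_0r^M .
\]
Then there is a tube of radius $r/32$, with the same length and the same end point $\xi(\tau)$, whose slope is at most $\Lambda+Cr^{-5/2}X^{1/2}$ and whose excess is at most $32^{-M}X$.
\end{Lem}

\section{Proofs of the auxiliary results}\label{aux}

\subsection{Proof of Lemma~\ref{lev}}
Apply the Gagliardo--Nirenberg inequality
\[
\|g\|_{8/3}^{8/3}\le C\|g\|_1^{2/3}\|\nabla g\|_2^2+Cr^{-5}\|g\|_1^{8/3}
\]
to $g=(\min\{b,2k\}-k)_+$ and integrate in time. Since $Y\le r^5$, we get $\iint g^{8/3}\le CY^{5/3}$. Together with the $L^1$ bound, this yields
\[
|\{b>k\}|\le C\min\{Yk^{-1},\,Y^{5/3}k^{-8/3}\}.
\]
The Cauchy--Schwarz inequality now gives \eqref{lev2}. Summing over dyadic $k$, separately below and above $Y^{2/5}$, gives \eqref{lev1}.\qed

\subsection{Proof of Lemma~\ref{app}}

\subsubsection{Existence}
The problem couples finitely many ordinary differential equations with a diagonal quasilinear parabolic system. It therefore has a smooth local solution. Testing \eqref{Va} by $\bv$ gives
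\begin{equation}\label{kin}
\tfrac12\|\bv(t)\|_2^2+\int_0^t\!\!\int\bS:\bD(\bv)=\tfrac12\|\bv(0)\|_2^2\le\tfrac12\|\bm_0\|_2^2 .
\end{equation}
Hence, for fixed $L$ and $n$, all spatial derivatives of $\bv$ are bounded. The maximum principle gives the stated pointwise bounds, and also an upper bound for $b$ on bounded time intervals that depends on $L,N,n$.

Each of \eqref{Oa} and \eqref{Ba} is thus a uniformly parabolic scalar equation in divergence form with bounded coefficients and source. By the De Giorgi--Nash theorem, $\omega$ and $b$ are H\"older continuous. Schauder estimates \cite{LSU} then bound all their derivatives, so the solution is global.

\subsubsection{Uniform estimates}
Integrating \eqref{Ba} and using \eqref{kin}, we bound $\sup_t\|b\|_1$. Testing \eqref{Ba} by $\beta_k'(b)$ gives
\[
\kappa_3\iint|\beta_k''(b)|\,\mu|\nabla b|^2\le\|b(T)\|_1+\iint b\omega\le C .
\]
By \eqref{betak}, this bounds the last term in \eqref{basic}.

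The function $w:=\omega-\bar\omega$ solves \eqref{Oa} with the reaction term $-\kappa_2(\omega+\bar\omega)w$. Testing by $w$ bounds $\iint b|\nabla\omega|^2$ and completes \eqref{basic}.

Next, let $\psi(b):=(1+b/\eta)^{-\alpha}$. Since $0\le-b\psi'\le\alpha\psi$,
\begin{align*}
\frac d{dt}\int w^2\psi&+\int\mu\big(2\kappa_1\psi|\nabla w|^2+2(\kappa_1+\kappa_3)w\psi'\nabla w\cdot\nabla b+\kappa_3w^2\psi''|\nabla b|^2\big)\\
&\le\alpha\omega_{\max}\int w^2\psi .
\end{align*}
The quadratic form is nonnegative, because $(\psi')^2\le\alpha\psi\psi''$. As $\alpha\le1$, the function $w^2\psi(b)$ is convex. Gronwall's lemma and Jensen's inequality therefore give \eqref{free}.

\subsubsection{Taking the limit $n\to\infty$}\label{bcomp}
Let $\chi\in\mathcal C$. By \eqref{basic}, $\nabla\chi(b)$ is bounded in $L^2$. Multiplying \eqref{Ba} by $\chi'(b)$ shows that (C1) applies to $\chi(b)$. Use a countable family of functions $\chi_i$ that are strictly increasing on $[1/i,i]$. We find that every sequence of approximate solutions, with $L$ fixed or $L\to\infty$, has a subsequence along which $b$ converges almost everywhere.

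Now fix $L,N,T$ and let $n\to\infty$; the constants in the rest of this proof may depend on $L$ and $N$. The coefficient $\nu_n:=2\nu_0\hb_n/\omega_n$ is bounded above and below, and $\bv_n,\omega_n$ are bounded in $L^2(0,T;W^{1,2})$. Since $W^{1,3/2}\subset W^{1/2,2}$,
\begin{equation}\label{conv}
\|\gamma_n\bv_n\otimes\bv_n\|_{W^{1/2,2}}\le C\gamma_n\|\bv_n\|_{1,2}^2\le C\|\bv_n\|_{1,2}.
\end{equation}
So $\partial_t\bv_n$ is bounded in $L^2(0,T;W^{-1,2})$. By (C1), along a subsequence, $\bv_n\to\bv$ in $L^2$, $\nu_n\to\nu$ almost everywhere, and $\gamma_n\rightharpoonup^*\bar\gamma$ in $L^\infty(0,T)$.

The limit satisfies $\partial_t\bv=\PP\diver(\nu\bD(\bv)-\bar\gamma\bv\otimes\bv)$ in $L^2(0,T;W^{-1,2})$. We may therefore test by $\bv$ and obtain the energy equality. Comparison with \eqref{kin} gives
\[
\limsup_{n\to\infty}\iint\nu_n|\bD(\bv_n)|^2\le\iint\nu|\bD(\bv)|^2 .
\]
Thus $\sqrt{\nu_n}\,\bD(\bv_n)$ converges strongly in $L^2$, and so does $\bS_n$. Hence $(J_n-I)\bS_n\to0$ in $L^2$. The other part of $\bR$ tends to zero by \eqref{conv}. The argument applies to every subsequence, so $\bR\to0$.\qed

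\subsection{Proof of Lemma~\ref{alg}}
Suppose first that $|\be|=1$. After a rotation, $\be=(1,0,0)$. Write $\ba=(a_1,a')$ and $\bd=(d_1,d')$. The vector $\bd$ is the first row of $\bA$, and $A_{22}+A_{33}=-d_1$. Hence $|\bA|^2\ge\frac32d_1^2+|d'|^2$, and
\begin{align*}
\mathcal N_s+z\mathcal W_s\ge{}&\Big(s-\frac12\Big)d_1^2+\frac{13-z}9\,a_1d_1+\frac{5z}{81s}\,a_1^2\\
&+(s-1)|d'|^2+\Big(\frac{13-z}9+s-2\Big)a'\cdot d'+\Big(\frac49+\frac{5z}{81s}\Big)|a'|^2 .
\end{align*}
The two lines are positive definite exactly when
\begin{align*}
(13-z)^2&<11z,&(5-z)^2&<16+2z&&\text{for }s=\tfrac{10}9,\\
(13-z)^2&<15z,&(13-z)^2&<144+10z&&\text{for }s=2.
\end{align*}
These four inequalities hold at $z=5.5$ and at $z=11.11$. By convexity they hold in between.

By continuity, the form is uniformly positive definite for $1-\eta\le|\be|\le1$, with some $\eta>0$. For arbitrary $|\be|\le1$ we have $|\bA|^2+(s-2)|\bd|^2\ge\frac19|\bA|^2$. Young's inequality then bounds the form below by $\frac1{18}|\bA|^2-C|\ba|^2$, which covers the range $|\be|<1-\eta$.\qed

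\subsection{Proof of Lemma~\ref{key}}
We work with a regularized dual form of \eqref{I}. All spatial integrals are over $\Omega_L$. Recall that $c\delta\le\hb\le b$ on $(0,T)\times\Omega_L$.

\subsubsection{The functional}
For $\epsilon>0$ and $\bz\in\R^3$, set
\begin{gather*}
Z:=(|\bz|^2+\epsilon^2)^{1/2},\qquad H_{10/9}:=\hb^{4/9}Z^{10/9},\qquad H_2:=\delta\,\hb^{4/9}Z^2,\\
H:=\sum_sH_s,\qquad G(\bz,\hb):=\sum_s\frac{H_s}s .
\end{gather*}
Here and below, sums run over $s\in\{\frac{10}9,2\}$. Define
\[
\mathcal I(t):=\max\Big\{\int\big(\bv\cdot\bz-G(\bz,\hb)\big):\ \bz\in L^2(\Omega_L)^3,\ \diver\bz=0\Big\}.
\]
The Hessian of $G$ in $\bz$ is bounded and uniformly positive, with bounds depending on $L$ and $\epsilon$. So there is a unique maximizer $\bz$, and
\begin{equation}\label{EL}
\bm:=\partial_{\bz}G(\bz,\hb)=\bv+\nabla\Phi
\end{equation}
for a periodic $\Phi$ of mean zero.

Let $G^*$ be the convex conjugate of $G$ in $\bz$. Then $\Phi$ solves the scalar uniformly elliptic equation $\diver\partial_{\bm}G^*(\bv+\nabla\Phi,\hb)=0$, whose data are smooth. Hence $\Phi$ is smooth in $x$, see \cite[Chapter~4]{LU}. By the implicit function theorem it is also smooth in $t$.

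We put
\[
\be:=\frac{\bz}Z,\qquad\bA:=\frac{\nabla\bz}Z,\qquad\ba:=\frac{\nabla\hb}{\hb},\qquad\bd:=\bA^T\be=\frac{\nabla Z}Z .
\]
Then $\operatorname{tr}\bA=0$, $|\be|<1$ and $\bm=H\be/Z$. Moreover,
\[
H(1-|\be|^2)\le\hb^{4/9}(\epsilon^{10/9}+\delta\epsilon^2),
\]
and $\hb,\ba$ do not depend on $\epsilon$. We can therefore fix $\epsilon=\epsilon(L)$ so small that
\begin{equation}\label{eps}
\int H(1-|\be|^2)(1+\hb|\ba|^2)\le\tfrac1{10}\qquad\text{for }0\le t\le L .
\end{equation}
By \eqref{EL}, $\mathcal I=\int(H|\be|^2-G)$. Since $G\le\frac9{10}H$, this gives
\begin{equation}\label{HI}
\int H\le10\,\mathcal I+1 .
\end{equation}

At $t=0$, the field $\bv-J_n\bm^\delta$ is a gradient and $\hb=b^\delta\ge\delta$. Young's inequality, \eqref{jensen} and \eqref{par} yield
\begin{equation}\label{I0}
\mathcal I(0)\le\frac1{10}\int\frac{|J_n\bm^\delta|^{10}}{(b^\delta)^4}\le C(1+\delta^6L^3)\le C .
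\end{equation}

\subsubsection{The time derivative}
By \eqref{EL} and $\diver\partial_t\bz=0$,
\[
\mathcal I'=\int\big(\bz\cdot\partial_t\bv-G_{\hb}\,\partial_t\hb\big),\qquad G_{\hb}:=\partial_{\hb}G=\frac4{9\hb}\sum_s\frac{H_s}s .
\]
Note that $\frac29H\le\hb\,G_{\hb}\le\frac25H$. For $\partial_t\bv$ we use \eqref{Vb}; the pressure does not contribute. For $\partial_t\hb$, the concavity of $T_N$ and \eqref{Ba} give
\[
\partial_t\hb+\gamma\bv\cdot\nabla\hb\ge\kappa_3\diver(\mu\nabla\hb)-\omega_{\max}\hb+\frac{\kappa_4}{\omega_{\max}}\,1_{\{b\le N\}}\,\hb\,|\bD(\bv)|^2 .
\]

\emph{Convection.} Since $\int\bv\cdot\nabla\big(G(\bz,\hb)\big)=0$, we have
\[
\int G_{\hb}\,\bv\cdot\nabla\hb=-\int\bm\cdot(\bv\cdot\nabla)\bz=\int\bz\cdot(\bv\cdot\nabla)\bm .
\]
The two convective terms in $\mathcal I'$ therefore add up to
\[
\gamma\int\zeta_iv_j\,\partial_i\partial_j\Phi=-\gamma\int\zeta_i\,\partial_iv_j\,(m_j-v_j)=-\gamma\int H\,\be\cdot\bD(\bv)\be .
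\]
In the last step we used $\int\bz\cdot\nabla|\bv|^2=0$ and $\bz\otimes\bm=H\be\otimes\be$.

\emph{Diffusion of the weight.} Set $\lambda(t):=4\kappa_3/(11\omega_-(t))$. Since $\nabla(H_s/\hb)=(H_s/\hb)(s\bd-\frac59\ba)$,
\[
\kappa_3\int\mu\nabla\hb\cdot\nabla G_{\hb}=-4\kappa_3\sum_s\int\mu H_s\mathcal W_s=-\lambda\sum_s\int\hb H_s\,z\,\mathcal W_s .
\]
Here
\[
z:=11\,\frac b{\hb}\,\frac{\omega_-}\omega\quad\text{on }\{b\le N+1\},
\]
and $z:=11$ on the remaining set, where $\ba=0$. On $\{b\le N+1\}$ we have $1\le b/\hb\le1.01$. Thus \eqref{A3} gives $5.5\le z\le11.11$.

\emph{The kinematic identity.} For smooth periodic fields $\boldsymbol{f},\bw$, the integral $\int(\nabla\boldsymbol{f}:\nabla\bw-\diver\boldsymbol{f}\diver\bw)$ vanishes if $\boldsymbol{f}$ is a gradient. It equals $2\int\bD(\boldsymbol{f}):\nabla\bw$ if $\boldsymbol{f}$ is solenoidal. We apply this to $\boldsymbol{f}=\bm=\bv+\nabla\Phi$ and $\bw=\hb\bz$, for which
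\[
\nabla\bm=\sum_s\frac{H_s}Z\Big(\bA+(s-2)\be\otimes\bd+\frac49\be\otimes\ba\Big),\qquad\nabla(\hb\bz)=\hb Z(\bA+\be\otimes\ba).
\]
Multiplying out gives
\[
\sum_s\int\hb H_s\,\mathcal N_s=2\int\bD(\bv):\nabla(\hb\bz).
\]

Add $\lambda$ times this identity to the inequality for $\mathcal I'$, and use Lemma~\ref{alg} and \eqref{eps}. With
\[
\mathcal D:=\int\hb H\big(|\bA|^2+|\ba|^2\big)
\]
and some $c_1>0$, we obtain
\begin{equation}\label{dI}
\begin{split}
\mathcal I'+c_1\mathcal D&+c_1\int_{\{b\le N\}}H|\bD(\bv)|^2\le C+C\int H\\
&+C\int\big(\hb|\bD(\bv)|+|\bR|\big)Z\big(|\bA|+|\ba|\big)+\gamma\int H|\bD(\bv)| .
\end{split}
\end{equation}

\subsubsection{The stress and the stretching}
The first term in the second line of \eqref{dI} is at most
\[
\frac{c_1}4\mathcal D+C\int\Big(\hb|\bD(\bv)|^2+\frac{|\bR|^2}{\hb}\Big)\frac{Z^2}H .
\]
The inequalities $H\ge H_{10/9}$ and $H\ge H_2$ give, respectively,
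\[
\hb\,\frac{Z^2}H\le\hb^{5/9}Z^{8/9}\le\hb^{1/5}H^{4/5},\qquad\frac{Z^2}H\le\delta^{-1}\hb^{-4/9}.
\]
On $\{b\le N\}$ we use the first bound and Young's inequality. On $\{b>N\}$ the second bound and \eqref{par} give $Z^2/H\le1$. The second bound also gives $Z^2/(\hb H)\le C\delta^{-3}$. Hence the term in question is at most
\[
\frac{c_1}4\mathcal D+\frac{c_1}2\int_{\{b\le N\}}H|\bD(\bv)|^2+C\int\hb|\bD(\bv)|^2+C\delta^{-3}\|\bR\|_2^2 .
\]

In the stretching term, the part over $\{b\le N\}$ is at most
\[
\frac{c_1}2\int_{\{b\le N\}}H|\bD(\bv)|^2+C\int H .
\]
For the other part, let $\sigma(t)^2:=\int_{\{b>N\}}|\bD(\bv)|^2$. Then $\gamma\sigma\le\delta^{-1}$, and $\int_0^T\sigma^2\le C/N\le C\delta^5$ by \eqref{basic}. Also $\|\nabla\sqrt H\|_2^2\le C\delta^{-1}\mathcal D$. We use the inequality $\|f\|_4^2\le C\|f\|_2^{1/2}\|\nabla f\|_2^{3/2}+C\|f\|_2^2$, whose constant is uniform in $L\ge1$, and get
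\begin{align*}
\gamma\int_{\{b>N\}}H|\bD(\bv)|\le\gamma\sigma\|\sqrt H\|_4^2&\le\frac{c_1}4\mathcal D+C\big(\delta^{-3}\gamma^4\sigma^4+\sigma\big)\int H\\
&\le\frac{c_1}4\mathcal D+C\big(1+\delta^{-5}\sigma^2\big)\int H .
\end{align*}

Collecting these bounds and using \eqref{basic}, \eqref{par} and \eqref{HI}, we arrive at
\[
\mathcal I'+\frac{c_1}2\mathcal D\le f(t)(\mathcal I+1),\qquad f\ge0,\qquad\int_0^Tf\le C .
\]
By Gronwall's lemma and \eqref{I0},
\begin{equation}\label{HD}
\sup_{t\le T}\int H+\int_0^T\mathcal D\le C .
\end{equation}

\subsubsection{Conclusion}
The function $g:=(\hb H)^{1/2}$ satisfies $\|\nabla g\|_2^2\le C\mathcal D$ and $\|g\|_1^2\le\|b\|_1\|H\|_1\le C$. By the H\"older and Sobolev inequalities and \eqref{HD},
\begin{equation}\label{H53}
\int_0^T\!\!\int\hb H^{5/3}\le\int_0^T\|g\|_6^2\,\|H\|_1^{2/3}\le C .
\end{equation}
Set $\bm_1:=H_{10/9}\be/Z$ and $\bm_2:=H_2\be/Z$. Then $\bv=\PP(\bm_1+\bm_2)$ by \eqref{EL}, and
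\[
|\bm_1|^{10}\le\hb^4H,\qquad|\bm_2|^{10/3}\le\big(\delta\hb^{4/9}H\big)^{5/3}\le C\delta\,\hb H^{5/3}.
\]
Since $\hb\le b$, the lemma follows from \eqref{HD} and \eqref{H53}.\qed

\subsection{Proof of Lemma~\ref{tube}}
We use the variable $y=x-\xi(t)$, keep the names of all functions, and let $B_\rho$ denote the ball centred at $y=0$. Put
\[
\bw:=\bv-\bh,\qquad\bk:=\bh-\xi',\qquad\bu:=\bv-\xi'=\bw+\bk .
\]
Then $|\bk|\le\Lambda r$. In the new variables, the transporting velocity in \eqref{V}, \eqref{E} and \eqref{ent} is $\bu$.

We write $O(X^a)$ for a quantity bounded by $Cr^{-\ell}X^a$, where $\ell$ is an absolute exponent. Neither $C$ nor $\ell$ depends on the tube or on $M,\theta_0,\varepsilon_0$. We assume that $M$ is large and that $\theta_0,\varepsilon_0\le1$ are small; they are fixed at the end.

\subsubsection{Superlinear bounds}
Test \eqref{ent}, with $\beta=\beta_k$, by a cut-off function that equals $1$ on $B_{r/2}$ and is supported in $B_r$. By \eqref{betak} and $\Lambda\tau\le1$,
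\[
\int_0^\tau\!\!\int_{B_{r/2}\cap\{k<b\le2k\}}|\nabla b|^2\le CX+\frac Cr\int_0^\tau\!\!\int_{B_r}b\big(|\bu|+|\nabla b|\big)\le\frac{CX}r .
\]
So Lemma~\ref{lev} applies on $B_{r/2}$. Combining it with \eqref{imp} and H\"older's inequality, we get on $(0,\tau)\times B_{r/2}$
\begin{equation}\label{m5}
\iint|\bm|^5\le\Big(\iint\frac{|\bm|^{50/3}}{b^{17/3}}\Big)^{\frac3{10}}\Big(\iint b^{17/7}\Big)^{\frac7{10}}=O\big(X^{\frac{11}{10}}\big).
\end{equation}

The field $\bw-\PP(1_{B_{r/2}}\bm)$ is divergence-free and curl-free in $B_{r/2}$, hence harmonic there. Therefore
\[
\|\bw\|_{L^5(B_{r/4})}\le C\|\bm\|_{L^5(B_{r/2})}+Cr^{-9/10}\|\bw\|_{L^2(B_{r/2})}.
\]
We also have $\|\bw\|_3^3\le\|\bw\|_2^{4/3}\|\bw\|_5^{5/3}$ and $\|\bS\|_{5/4}\le C\|b\|_{5/3}^{1/2}\|\sqrt b\,\bD(\bv)\|_2$. Consequently, in norms over $(0,\tau)\times B_{r/4}$,
\begin{equation}\label{super}
\begin{gathered}
\|\bw\|_5=O\big(X^{\frac{11}{50}}\big),\qquad\|\bw\|_3^3=O\big(X^{\frac{31}{30}}\big),\\
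\|\bS\|_{5/4}+\|b\|_{5/4}=O\big(X^{\frac{22}{25}}\big),\qquad\|b\nabla b\|_1=O\big(X^{\frac65}\big).
\end{gathered}
\end{equation}
Note that $\frac{11}{50}+\frac{22}{25}=\frac{11}{10}$.

\subsubsection{The new harmonic field}
On $B_{r/4}$ set
\[
\bF_1:=\bw\otimes\bw,\qquad\bF_2:=\bw\otimes\bk+\bk\otimes\bw,\qquad\bF_3:=-\bS,
\]
and extend these tensors by zero. Let $\pi_i:=-\Delta^{-1}\diver\diver\bF_i$, $\bF:=\sum\bF_i$ and $\pi:=\sum\pi_i$. By the Calder\'on--Zygmund inequality, $\pi_i$ obeys the same bound as $\bF_i$, namely
\begin{equation}\label{pi}
\|\pi_1\|_{3/2}=O\big(X^{\frac{31}{45}}\big),\quad\esssup_t\|\pi_2(t)\|_2\le C\Lambda rX^{\frac12},\quad\|\pi_3\|_{5/4}=O\big(X^{\frac{22}{25}}\big).
\end{equation}

Since $\diver(\bk\otimes\bk)=\frac12\nabla|\bk|^2$, equation \eqref{V} in $B_{r/4}$ reads
\[
\partial_t\bv+\diver\bF+\nabla\pi+\nabla q=0,\qquad q:=p+\tfrac12|\bk|^2-\pi .
\]
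The function $q$ is integrable. Taking the divergence shows that it is harmonic in $y$. Define
\[
\thh(t):=\bv_0(\cdot+\xi(0))-\int_0^t\nabla q,\qquad\tw:=\bv-\thh,\qquad\bg:=\thh-\bh=\bw-\tw .
\]
Then $\thh$ and $\bg$ are gradients of harmonic functions in $B_{r/4}$. Also $\partial_t\tw+\diver\bF+\nabla\pi=0$, with zero initial value.

Let $\varrho$ be a radial mollifier of radius $r/8$. By the mean value property, in $B_{r/8}$,
\[
\bg(t)=\varrho*\bw(t)+\int_0^t\varrho*(\diver\bF+\nabla\pi).
\]
Using \eqref{pi} and $X\le r^M$ with $M$ large, we conclude that
\begin{equation}\label{g}
|\bg|+r|\nabla\bg|\le C(1+\Lambda\tau)r^{-\frac32}X^{\frac12}+O\big(X^{\frac{31}{45}}\big)\le Cr^{-\frac32}X^{\frac12}\quad\text{in }B_{r/8}.
\end{equation}
Hence, on $B_{r/8}$, the field $\tw$ satisfies the bounds \eqref{super} stated for $\bw$, and $\esssup_t\|\tw(t)\|_2^2\le CX$. With $\tilde\Lambda:=\Lambda+Cr^{-5/2}X^{1/2}$, we also have
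\begin{equation}\label{slope}
|\nabla\thh|\le\tilde\Lambda,\qquad|\thh-\xi'|\le\tilde\Lambda r\qquad\text{in }B_{r/8}.
\end{equation}
If $\varepsilon_0$ is small in terms of $\theta_0$ and $T$, then $(\tilde\Lambda+\tilde\Lambda^2)\tau\le3\theta_0$.

\subsubsection{The relative energy}
Put $\tilde\pi:=\pi+\bk\cdot\bg+\frac12|\bg|^2$. We have $\bu=\tw+\bk+\bg$, and $\bk+\bg=\thh-\xi'$ is a gradient. Therefore
\[
\partial_t\thh+(\bu\cdot\nabla)\thh=(\tw\cdot\nabla)\thh+\nabla(\tilde\pi-p).
\]
The field $\thh$ is absolutely continuous in time with values in $C^1(\overline{B_{r/8}})$, so it may be used, with a cut-off, as a test function in \eqref{V}. Subtract the resulting identity from \eqref{E} and add the equation for $\frac12|\thh|^2$. For $\tilde E:=\frac12|\tw|^2+c_0b$ this gives
\[
\partial_t\tilde E+\diver\big(\tilde E\bu+\tilde\pi\tw-\bS\tw-c_0\kappa_3\mu\nabla b\big)=(\bS-\tw\otimes\tw):\nabla\thh-c_0b\omega .
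\]
Now subtract $c_0/2$ times \eqref{ent} with $\beta(b)=b$. For $e:=\frac12(|\tw|^2+c_0b)$ we obtain, with zero initial value,
\[
\partial_te+\diver\big(e\bu+\tilde\pi\tw-\bS\tw-\tfrac12c_0\kappa_3\mu\nabla b\big)+\nu_0\mu|\bD(\bv)|^2\le(\bS-\tw\otimes\tw):\nabla\thh .
\]

Test this by a cut-off function that equals $1$ on $B_{r/16}$ and is supported in $B_{r/8}$. The terms fall into three groups.
\begin{itemize}
\item The fluxes $e\bk$, $\pi_2\tw$, $(\bk\cdot\bg)\tw$ and the term $(\tw\otimes\tw):\nabla\thh$ contribute at most $C\tilde\Lambda\tau X$.
\item The term $\bS:\nabla\thh$ is at most $\frac{\nu_0}2\mu|\bD(\bv)|^2+C\tilde\Lambda^2b$.
\item The fluxes $e\bw$, $\pi_1\tw$, $\pi_3\tw$, $|\bg|^2\tw$, $\bS\tw$ and $\mu\nabla b$ contribute $O(X^{31/30})$, by \eqref{super}--\eqref{g}.
\end{itemize}
Using \eqref{super} once more for $b|\nabla b|$ and $b|\tw|$, we conclude that
\begin{equation}\label{step}
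\begin{split}
\esssup_t\int_{B_{r/16}}\big(|\tw|^2+b\big)&+\int_0^\tau\!\!\int_{B_{r/16}}b\big(|\bD(\bv)|^2+|\nabla b|+|\tw|\big)\\
&\le C\theta_0X+Cr^{-\ell}X^{\frac{31}{30}} .
\end{split}
\end{equation}
Fix $M\ge30\ell$, large enough also for the earlier steps. Then fix $\theta_0\le\frac1{96}$, and finally $\varepsilon_0$, so that the right-hand side of \eqref{step} is at most $32^{-M}X$.

\subsubsection{The new curve}
Solve $\eta'=\thh(t,\eta)-\xi'$ backward from $\eta(\tau)=0$. By \eqref{slope}, $|\eta|\le\tilde\Lambda\tau r\le r/32$. Hence $B_{r/32}(\eta(t))\subset B_{r/16}$ for all $t\in[0,\tau]$. The curve $\xi+\eta$ and the field $\thh$ form a tube of radius $r/32$ and slope $\tilde\Lambda$. Its excess is bounded by \eqref{step}.\qed

\section{Proofs of the main theorems}\label{main}

In the first three subsections we prove Theorem~\ref{T1}. We mark the $L$-approximations by a superscript $L$ and regard them as functions on $(0,\infty)\times(-L,L)^3$, extended by zero. We let $L\to\infty$ along a diagonal subsequence, so that all statements hold for every $T$.

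\subsection{Uniform estimates}
By \eqref{basic} and Lemma~\ref{lev}, $b^L$ is bounded in $L^q(Q_T)$ for $1\le q<\frac83$. Hence $\bS^L$ is bounded in $L^q(Q_T)$ for $1\le q<\frac{16}{11}$.

By Lemma~\ref{key} and H\"older's inequality, applied as in \eqref{m5}, $\bm_1^L$ is bounded in $L^5(Q_T)$. Similarly, for every measurable $A\subset Q_T$,
\begin{equation}\label{m2}
\int_A|\bm_1^L|^2\le C\Big(\int_Ab^L\Big)^{4/5}.
\end{equation}
Thus $\bm^L:=\bm_1^L+\bm_2^L$, $\bv^L=\PP\bm^L$ and $\nabla\Phi^L=\bm^L-\bv^L$ are bounded in $L^{10/3}(Q_T)$, and $\bm_2^L\to0$ in that space. We normalize $\Phi^L(t,\cdot)$ to have mean zero on the unit ball.

The pressure $p^L$ is a sum of three terms. One is bounded in $L^{5/3}(Q_T)$, one is bounded in $L^q(Q_T)$ for $1<q<\frac{16}{11}$, and one tends to zero in $L^2(Q_T)$.

Finally, \eqref{basic} and $\hb^L\ge c\delta$ give $\int_0^T\|\bv^L\|_{1,2}^2\le C/\delta$ on $\Omega_L$. With \eqref{par}, it follows that
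\begin{equation}\label{err}
\int_0^T|1-\gamma^L|\le C\delta,\qquad\int_0^T\!\!\int_{\Omega_L}|\bR^L||\nabla\bv^L|\le C\delta .
\end{equation}

Let $\bv,p,\omega,b,\bm,\Phi$ be the weak limits. By Subsection~\ref{bcomp}, $b^L\to b$ almost everywhere, and hence in $L^q_{\rm loc}$ for $q<\frac83$. Convexity, lower semicontinuity and Lemma~\ref{key} give \eqref{imp}. In particular, $\bm\in L^\infty(0,T;L^2)\cap L^5(Q_T)$. Since $\bv=\bm-\nabla\Phi$ is solenoidal and square integrable, $\bv=\PP\bm\in L^5(Q_T)$.

\subsection{Strong convergence of $\omega^L$ and $\bv^L$}

\emph{The turbulent region.} Let $\chi\in\mathcal C$. By \eqref{basic}, $\nabla(\chi(b^L)\omega^L)$ is bounded in $L^2_{\rm loc}$. Moreover,
\[
\bD(\chi(b^L)\bv^L)=\chi(b^L)\bD(\bv^L)+\sym(\bv^L\otimes\nabla\chi(b^L))
\]
is bounded in $L^{5/4}_{\rm loc}$. By Korn's inequality, so is $\nabla(\chi(b^L)\bv^L)$. In view of \eqref{Oa} and \eqref{Vb}, (C2) yields
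\[
\chi(b^L)(\omega^L)^2\rightharpoonup\chi(b)\omega^2,\qquad\chi(b^L)|\bv^L|^2\rightharpoonup\chi(b)|\bv|^2 .
\]
Since $\chi(b^L)\to\chi(b)$ boundedly and almost everywhere, it follows that $\omega^L\to\omega$ and $\bv^L\to\bv$ locally in measure on $\{b>0\}$.

\emph{The frequency in the laminar region.} Let $A\subset Q_T\cap\{b=0\}$ be bounded. On $A$ we have $b^L\to0$, so \eqref{free} gives, for every $\eta>0$,
\[
\limsup_{L\to\infty}\int_A(\omega^L-\bar\omega)^2\le C\int_{\R^3}\frac{(\omega_0-\omega_\infty)^2}{(1+b_0/\eta)^\alpha}.
\]
By \eqref{A4}, the right-hand side tends to zero as $\eta\to0$. Hence $\omega=\bar\omega$ on $\{b=0\}$, and $\omega^L\to\omega$ in $L^q_{\rm loc}$ for every $q<\infty$.

\emph{The velocity.} Write
\[
|\bv^L|^2=\bv^L\cdot\bm^L-\diver(\Phi^L\bv^L).
\]
On $\{b>0\}$ the factor $\bv^L$ converges strongly in $L^2_{\rm loc}$. On $\{b=0\}$ the factor $\bm^L$ tends to zero in $L^2_{\rm loc}$, by \eqref{m2}. Hence $\bv^L\cdot\bm^L\rightharpoonup\bv\cdot\bm$. By (C2), $\Phi^L\bv^L\rightharpoonup\Phi\bv$. Therefore
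\[
|\bv^L|^2\rightharpoonup\bv\cdot\bm-\diver(\Phi\bv)=|\bv|^2 .
\]
We conclude that $\bv^L\to\bv$ in $L^q_{\rm loc}$ for every $q<\frac{10}3$.

\subsection{Taking the limit $L\to\infty$ in the equations}
For $\chi\in\mathcal C$ we have $\nabla\chi(b^L)\rightharpoonup\nabla\chi(b)$ in $L^2$, which defines $\nabla b$ on $\{b>0\}$. Let $\mathbf G$ be the weak $L^2$ limit of $(\hb^L)^{1/2}\bD(\bv^L)$, and set $\bD(\bv):=\mathbf G/\sqrt b$ on $\{b>0\}$. Define $\nabla\omega$ in the same way from $(b^L)^{1/2}\nabla\omega^L$. Passing to the limit in the product rule gives \eqref{der}.

The functions $(\hb^L)^{1/2}/\omega^L$ and $(b^L)^{1/2}/\omega^L$ converge to $\sqrt b/\omega$ in $L^q_{\rm loc}$ for $q<\frac{16}3$. Hence
\[
\bS^L\rightharpoonup2\nu_0\mu\bD(\bv),\qquad\mu^L\nabla\omega^L\rightharpoonup\mu\nabla\omega\qquad\text{in }L^q_{\rm loc}\text{ for }q<\tfrac{16}{11}.
\]
By \eqref{lev2}, the integrals of $b^L|\nabla b^L|$ over $\{b^L<\eta\}$ and over $\{b^L>1/\eta\}$ tend to zero as $\eta\to0$, uniformly in $L$. On the intermediate range we have weak convergence in $L^2_{\rm loc}$. Thus $b\nabla b\in L^1(Q_T)$ and
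\[
\beta'(b^L)\mu^L\nabla b^L\rightharpoonup\beta'(b)\mu\nabla b\qquad\text{in }L^1_{\rm loc}
\]
for every $\beta$ admissible in \eqref{ent}.

The initial values converge: $b^\delta\to b_0$ and $\omega^\delta\to\omega_0$ in $L^1_{\rm loc}$, and $\bv^L(0)\to\bv_0$ in $L^2_{\rm loc}$. For the last claim it suffices, by density, to consider a fixed field in $C_c^\infty(\R^3)$. Its Leray projections on $\Omega_L$ and on $\R^3$ differ by a field that is harmonic in the cube and bounded in $L^2$. The difference is therefore $O(L^{-3/2})$ on compact sets.

We can now pass to the limit in \eqref{Vb} and \eqref{Oa}. This gives \eqref{V}, \eqref{O} and the weak continuity of $\bv$.

The approximations satisfy
\[
\partial_tE+\diver\big(\gamma E\bv+p\bv-(\bS+\bR)\bv-c_0\kappa_3\mu\nabla b\big)=-c_0b\omega-\bR:\nabla\bv .
\]
Since $\frac{11}{16}+\frac3{10}<1$, all products converge weakly in $L^1_{\rm loc}$. With \eqref{err}, we obtain \eqref{E}.

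Finally, multiply \eqref{Ba} by $\beta'(b^L)$. The two terms that are quadratic in the gradients are nonnegative. We cut them off to a compact range of values of $b^L$ in $(0,\infty)$, use weak lower semicontinuity, and remove the cut-off by monotone convergence. This gives \eqref{ent} and completes the proof of Theorem~\ref{T1}.\qed

\subsection{Proof of Theorem~\ref{T2}}

\subsubsection{Iteration}
Consider a tube with $\xi\equiv x_0$ such that
\begin{equation}\label{start}
(\Lambda+\Lambda^2)\tau\le\tfrac14\theta_0,\qquad X\le\varepsilon_1r^M,
\end{equation}
where $\varepsilon_1\le\varepsilon_0$. Its restriction to any length $t_0\le\tau$ also satisfies \eqref{start}.

Apply Lemma~\ref{tube} repeatedly to the restricted tube. We obtain tubes ending at $(t_0,x_0)$ with radii $r_j=32^{-j}r$, excesses $X_j\le\varepsilon_1r_j^M$ and slopes
\[
\Lambda_j\le\Lambda+C\sqrt{\varepsilon_1}\sum_{i<j}r_i^{(M-5)/2}\le\Lambda+C\sqrt{\varepsilon_1}.
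\]
If $\varepsilon_1$ is small, then $(\Lambda_j+\Lambda_j^2)t_0\le\theta_0$ for all $j$, so the iteration never stops.

If $t_0$ is a Lebesgue point of the map $t\mapsto b(t)\in L^1(\R^3)$, it follows that
\[
\int_{B_{r_j}(x_0)}b(t_0)\le\varepsilon_1r_j^M\qquad\text{for all }j .
\]
As $M>3$, we get $b(t_0,x_0)=0$ whenever $x_0$ is a Lebesgue point of $b(t_0)$. Consequently, if \eqref{start} holds for all $x_0$ in a measurable set $A$, then $b=0$ a.e. in $(0,\tau)\times A$. By \eqref{imp}, $\bm=0$ there as well.

\subsubsection{Proof of (i)}
Fix $r\le1$ so that the closed $r$-neighbourhood of $K$ lies in $U$. Let $\varphi\in C_c^\infty(U)$ be nonnegative and equal to $1$ on that neighbourhood. For $x_0\in K$ take $\bh=\bv_0$. This gives tubes whose slope does not depend on $x_0$ or $\tau$.

By \eqref{E}, $\int\varphi E(t)\to\frac12\int\varphi|\bv_0|^2$ as $t\to0$ outside a null set. Since $\bv(t)\rightharpoonup\bv_0$, this implies
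\[
\int\varphi\big(\tfrac12|\bv(t)-\bv_0|^2+c_0b(t)\big)\to0 .
\]
The remaining terms of the excess are integrals of integrable functions over sets of vanishing measure. Hence \eqref{start} holds for all $x_0\in K$ if $\tau$ is small.

\subsubsection{Proof of (ii)}
Let $U$ be the complement of the support of $b_0$. For large $|x_0|$ take $r=1$, $\tau=T$, $\bh=0$ and $\Lambda=0$. By \eqref{E},
\[
X\le C\int_{B_2(x_0)}|\bv_0|^2+C\int_0^T\!\!\int_{B_2(x_0)}\Big(|\bv|\big(E+|p|+|\bS|\big)+b|\nabla b|+b|\bD(\bv)|^2\Big).
\]
By Theorem~\ref{T1}, the last integrand belongs to $L^1(Q_T)$. So $X\to0$ as $|x_0|\to\infty$, and \eqref{start} holds outside some ball $B_{R_0}$.

Thus $b$ and $\bm$ vanish outside $B_{R_0}$. There $\bv=-\nabla\Delta^{-1}\diver\bm$, so $\curl\bv=0$. For $|x|>R:=2R_0$ we get $|\bv(t,x)|\le C\|\bm(t)\|_1|x|^{-3}$, and $\|\bm(t)\|_1$ is bounded on $(0,T)$.

\subsubsection{Proof of (iii)}
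By (ii), $V(t)$ is finite, and \eqref{ent} may be tested by functions of time alone. Take $\beta(b)=b$. We see that
\[
y(t):=(1+\kappa_2\omega_{\max}t)^{1/\kappa_2}\|b(t)\|_1
\]
agrees almost everywhere with a nondecreasing function, and that $y\ge\|b_0\|_1>0$. The flux in \eqref{E} is integrable over $Q_T$, so $\|b(t)\|_1$ is bounded in terms of the initial energy, uniformly in $t$.

Hence $y$ grows at most polynomially, and there are $t_j\to\infty$ with $y(2t_j)\le Cy(t_j)$. On $(t_j,2t_j)$, the mass $\|b(t)\|_1$ is then comparable to a number $M_j\ge ct_j^{-1/\kappa_2}$. Here and below the constants do not depend on $j$.

Put $V_j:=V(2t_j)$. Use \eqref{ent} on $(t_j,2t_j)$ with $\beta(b)=\sqrt{b+\eta}-\sqrt\eta$, and let $\eta\to0$. Since $\omega\le1/(\kappa_2t)$,
\[
t_j\int_{t_j}^{2t_j}\|\nabla b^{3/4}\|_2^2\le C\esssup_{(t_j,2t_j)}\int\sqrt b\le C(M_jV_j)^{1/2}.
\]
By the Sobolev and H\"older inequalities,
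\[
\|\nabla b^{3/4}\|_2^2\ge c\|b\|_{9/2}^{3/2}\ge cM_j^{3/2}V_j^{-7/6}.
\]
Therefore $V_j^{5/3}\ge ct_j^2M_j\ge ct_j^{2-1/\kappa_2}$, which proves (iii).\qed

\end{document}
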